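# Complete equational theories for the Functional Machine Calculus with hidden effects

Claude

*Autonomous unpublished manuscript*

## Abstract

Barrett proved that the simply typed Functional Machine Calculus (FMC), modulo an equational theory sound for its machine, is the free cartesian closed category. That theorem requires every location to be an ordinary stack recorded in the types. We allow locations hidden from the types: a random stream, a memory cell, an input stream and an output stream. For fifteen of the sixteen combinations we give finitely many axiom schemes that are sound and complete for observational equivalence at all types, and we identify the free category they present.

The central case is the random stream. There the calculus is the free model of a commutative affine monad with Kleisli exponentials and a fair coin. Any two programs that are not provably equal can be told apart, in a single test run, with probability arbitrarily close to 1. The proof reconstructs the normal form of a program by running it, using coin flips and no state. It follows that these axioms are also complete for finite distributions and for quasi-Borel spaces.

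## 1. Previous results and what is new

The main theorem of Barrett's thesis [1, Ch. 4–5], see also [2], says that closed simply typed FMC terms modulo ten laws form the free cartesian closed category. The laws are sound for machine equivalence. The thesis points out two limits.

* All locations must be uniform and visible in the types, so the theorem is not a semantics of effects. In §8.1 Barrett suggests that forgetting the random location should give a Markov category in the first-order case, and asks how far this can be pushed.
* The laws are not complete for his machine equivalence, whose only constants are base values. He suggests first-order primitives as a way to obtain a finer equivalence (§4.4).

Later work on the FMC treats control [3], quantitative types [4] and probabilistic termination [5]. To our knowledge, neither limit has been removed.

The closest results outside the FMC are these.

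* **Pure calculi.** Finite sets are complete for cartesian closed categories (Soloviev [6], Statman [7]).
* **Sequential effects.** Filinski [8] computes normal forms of the computational λ-calculus by evaluation, using state or control.
* **First-order probability.** Fritz and Liang [9] describe free Markov categories. Piedeleu et al. [10] and Bonchi and Cioffo [11] axiomatise probabilistic Boolean circuits, including conditioning, which we do not treat.
* **Higher-order probability.** For languages with divergence, contextual equivalence has been characterised by denotational models [12], by bisimulation [13], and, for untyped call-by-name, by probabilistic Böhm trees [14].

We extend Barrett's theorem to hidden effects and strengthen soundness to completeness (Theorem 1). The principal new result is a decidable, finitely axiomatised description of probabilistic equivalence at all types, together with a separation theorem and a completeness criterion for categorical models (Theorem 2).

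The effect-free case of Theorem 1 follows from [1, 6, 7], and the deterministic cell case is close to [8]. We include them for the classification.

## 2. Definitions and theorems

### 2.1 Programs

We use the FMC with values from [1]. Fix a finite nonempty set of *visible locations* $a,b,\dots$ and an infinite set of base types $\alpha$.

Types are $\tau::=\alpha\mid s\Rightarrow t$. A *memory type* $s,t,r$ assigns a finite list of types to each visible location. We write $1$ for the empty memory type, $a(\tau)$ for a singleton, and $s\cdot t$ for pointwise concatenation with $t$ on top. One main location is omitted from the notation. Values and computations are

$$V::=x\mid\ !M,\qquad M::=\star\mid [V]a.M\mid a\langle x\rangle.M\mid\ ?V.M\mid M\oplus N .$$

Variables and thunks carry their types. The typing rules are:

* $\star:s\Rightarrow s$.
* If $M:s\Rightarrow t$, then $!M$ is a value of type $s\Rightarrow t$.
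* If $V:\tau$ and $M:s\cdot a(\tau)\Rightarrow t$, then $[V]a.M:s\Rightarrow t$.
* If $x:\tau$ and $M:s\Rightarrow t$, then $a\langle x\rangle.M:s\cdot a(\tau)\Rightarrow t$.
* If $V:s\Rightarrow s'$ and $M:r\cdot s'\Rightarrow t$, then $?V.M:r\cdot s\Rightarrow t$.
* If $M,N:s\Rightarrow t$, then $M\oplus N:s\Rightarrow t$.

Sequencing $M;N$ replaces each final $\star$ of $M$, outside thunks, by $N$, avoiding capture. Trailing $\star$'s are omitted.

A *memory* $\bar V:s$ is a family of values of the types listed in $s$. We enumerate its components location by location, bottom to top. Then $[\bar V]$ pushes them in order, and $\langle\bar x\rangle$ pops in the reverse order.

On the machine, $[V]a$ pushes, $a\langle x\rangle$ pops and substitutes, and $?!N.M$ steps to $N;M$. The term $M\oplus N$ pops a fair bit from a hidden random stream and continues as $M$ or $N$. Thus the operation $\mathsf{rnd}\langle x\rangle.M$ of [1], which pops a Church Boolean, is $\{\mathsf T/x\}M\oplus\{\mathsf F/x\}M$. Constants of a signature are treated as free variables.

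### 2.2 Equations

Below, $S$ is *input-free*, meaning of some type $1\Rightarrow s$, and the variables $\bar x$ are fresh.

The theory **Core** has the laws

$$\begin{array}{ll}
(\beta)& [V]a.a\langle x\rangle.M=\{V/x\}M\\
(\mathrm{id})& \langle\bar x\rangle.[\bar x]=\star\\
(\pi)& [V]b.a\langle x\rangle.M=a\langle x\rangle.[V]b.M\qquad(a\ne b,\ x\notin\mathrm{fv}(V))\\
(\phi),(\tau)& ?!M=M,\qquad !?V=V\\
(\mathrm{frame})& S;\langle\bar x\rangle.[\bar V].[\bar x]=[\bar V].S .
\end{array}$$

The theory **Choice** has the laws

$$\begin{gathered}
M\oplus M=M,\qquad M\oplus N=N\oplus M,\\
(M\oplus N)\oplus(M'\oplus N')=(M\oplus M')\oplus(N\oplus N'),\\
P;(M\oplus N)=(P;M)\oplus(P;N).
\end{gathered}$$

The remaining laws of [1] are

$$\begin{array}{llll}
(\iota)& S;\langle\bar x\rangle.(P;[\bar x])=P;S,\quad &(!)& S;\langle\bar x\rangle=\star,\\
(\Delta)& S;\langle\bar x\rangle.[\bar x].[\bar x]=S;S,&(\eta)& S;\langle\bar x\rangle.[!([\bar x].N)]a=[!(S;N)]a .
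\end{array}$$

A theory is the least typed congruence containing its laws and closed under sequencing and under expansion of $s\Rightarrow t$ to $r\cdot s\Rightarrow r\cdot t$.

Barrett's theory is Core $+(\iota),(!),(\Delta),(\eta)$. Indeed, he derives $(\beta)$ in [1, §4.2], his local beta and relocation laws are instances of it, and (frame) is an instance of $(\iota)$.

### 2.3 Tests

Let $H\subseteq\{\mathsf{rnd},\mathsf{cell},\mathsf{in},\mathsf{out}\}$ be the set of *hidden locations*. An *$H$-program* is a computation as above, in which $\oplus$ may occur only if $\mathsf{rnd}\in H$.

The *test language* over a nonempty set $Q$ has one base type $q$. It adds the following constants to $H$-programs:

* the elements of $Q$;
* a primitive of type $q^j\Rightarrow q^k$ for each function $Q^j\to Q^k$;
* conditionals $q\cdot\tau\cdot\tau\Rightarrow\tau$, which test for a distinguished element of $Q$;
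* as far as $H$ contains the relevant location, $\mathsf{get},\mathsf{read}:1\Rightarrow q$ and $\mathsf{set},\mathsf{write}:q\Rightarrow1$.

These have their usual machine transitions. Hidden locations never appear in types. A program uses the coin directly, and reaches the other hidden locations through its arguments and free variables.

Let $M^q$ be $M$ with every base type replaced by $q$. An *$H$-test* consists of a **finite** set $Q$, an initial cell content and input stream, and a context $C$ such that $C[M^q]$ is closed of type $1\Rightarrow q^k$. The *outcome* of a run is the final memory together with the output written. We write $M\approx_HN$ if every $H$-test gives $M$ and $N$ the same distribution of outcomes.

### 2.4 Models

A *model* is a category with finite products, a strong monad $T$, and exponentials of the form $(TY)^X$. These are Moggi's $\lambda_c$-models [15], equivalently closed Freyd categories [16]. We use $\mathsf{let}$ and $\mathsf{ret}$ notation in models.

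A *choice* is a natural operation $\oplus:TX\times TX\to TX$ that satisfies the first three Choice laws and over which $\mathsf{let}$ distributes in both arguments. A model is *Markov* if $T$ is commutative and $T1\cong1$. Its Kleisli category is then a Markov category [17, §3].

Each of these kinds of model has a free instance on the base types, namely the term model of fine-grain call-by-value with the corresponding equations [15, 16]. We use only its universal property: every assignment of objects to the base types extends to a structure-preserving functor, uniquely up to isomorphism.

### 2.5 Results

| $H$ | Theory $E_H$ | Kind of model |
|---|---|---|
| $\varnothing$ | Core $+(\iota),(!),(\Delta),(\eta)$ | cartesian closed, $T=\mathrm{Id}$ |
| $\{\mathsf{rnd}\}$ | Core $+(\iota),(!)+$ Choice | Markov, with choice |
| any other $H\neq\{\mathsf{out}\}$ | Core, plus Choice if $\mathsf{rnd}\in H$ | arbitrary, with choice if $\mathsf{rnd}\in H$ |

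**Theorem 1.** Let $H\ne\{\mathsf{out}\}$, and let $M,N$ be $H$-programs of the same type.

1. *(Freeness.)* Closed $H$-programs modulo $E_H$, composed by sequencing, form a category equivalent to the Kleisli category of the free model of the listed kind.
2. *(Full abstraction.)* $M\approx_HN$ if and only if $E_H\vdash M=N$. This relation is decidable.
3. *(Separation.)* If $E_H\nvdash M=N$, then for every $\varepsilon>0$ there are an $H$-test and a set of outcomes that has probability at least $1-\varepsilon$ for $M$ and at most $\varepsilon$ for $N$.

For dyadic $p\in[0,1]$, let $y\oplus_pz$ be a $\oplus$-tree that returns $y$ with probability $p$ and $z$ otherwise. Write $E$ for $E_{\{\mathsf{rnd}\}}$.

**Theorem 2.**

1. Suppose $E\nvdash M=N$, and let $\varepsilon>0$. There are a type $W$ over one base type $o$ and a context $C$ *without constants or primitives* such that
$$E\vdash C[M^W]=y\oplus_pz,\qquad E\vdash C[N^W]=y\oplus_{p'}z,$$
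where $y,z:o$, $p\ge1-\varepsilon$ and $p'\le\varepsilon$. Here $M^W$ replaces all base types by $W$.
2. Let $\mathcal K$ be a Markov model with choice. The equations valid in $\mathcal K$ under all interpretations of the base types are exactly those of $E$ if and only if no equation $y\oplus_pz=y\oplus_{p'}z$ with $p\ne p'$ is so valid.

In particular, $E$ is complete for the finite distribution monad $D$ on sets, and for the probability monad on quasi-Borel spaces [18].

## 3. Soundness

In a model, interpret memory types as products and $s\Rightarrow t$ as $(T[\![t]\!])^{[\![s]\!]}$. Suppressing the environment, put $[\![!M]\!]=[\![M]\!]$ and

$$\begin{aligned}
[\![\star]\!](X)&=\mathsf{ret}\,X,\\
[\![\,[V]a.M]\!](X)&=[\![M]\!](X\cdot a([\![V]\!])),\\
[\![a\langle x\rangle.M]\!](X\cdot a(v))&=[\![M]\!]_{x\mapsto v}(X),\\
[\![?V.M]\!](R\cdot X)&=\mathsf{let}\ Y\leftarrow[\![V]\!](X)\ \mathsf{in}\ [\![M]\!](R\cdot Y),\\
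[\![M\oplus N]\!](X)&=[\![M]\!](X)\oplus[\![N]\!](X).
\end{aligned}$$

Induction on $M$ shows that substitution is interpreted by updating the environment, and that

$$[\![M;N]\!](R\cdot X)=\mathsf{let}\ Y\leftarrow[\![M]\!](X)\ \mathsf{in}\ [\![N]\!](R\cdot Y).\tag{1}$$

The case $N=\star$ describes expansion. Core and Choice follow by unfolding. By (1), $(\iota)$ says that $T$ is commutative and $(!)$ says that $T1\cong1$. Both $(\Delta)$ and $(\eta)$ hold when $T=\mathrm{Id}$. So each $E_H$ is sound in its kind of model.

Interpret the test language in sets, with $[\![q]\!]=Q$. The monads for the three rows are, respectively,

$$\mathrm{Id},\qquad D,\qquad X\mapsto\bigl(\Sigma\to D(X\times\Sigma)\bigr).$$

Here $\Sigma=Q\times Q^\omega\times Q^*$ holds the cell, input and output. Choice is averaging.

**Lemma 3.** A closed test term of type $1\Rightarrow q^k$ has a finite run tree, and its denotation gives its distribution of outcomes. Hence $E_H\vdash M=N$ implies $M\approx_HN$.

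*Proof.* We use the reducibility argument of [1, §3.4]. Every closed value of type $q$ is *good*. A closed computation of type $s\Rightarrow t$ is good if, from every good memory of type $s$ and every hidden state, its run tree is finite and every leaf is $\star$ with a good memory of type $t$. A closed value $V$ of arrow type is good if $?V$ is.

By induction on typing, every term becomes good when good values are substituted for its variables. Primitives and $\star$ are good. Push, pop, thunk and $\oplus$ reduce to the induction hypothesis in one machine step. For $?V.M$, compose the runs of $?V$ and $M$, noting that extra items at the bottom of the stacks do not affect a run.

Finally, the denotation of a machine state is the average of the denotations of its successors. Induct on the run tree. ∎

## 4. Normal forms

All arguments in this section also apply to the calculus without $\oplus$. For input-free $M,N$, define

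$$\begin{gathered}
\mathsf{ret}\,\bar V=[\bar V],\qquad \mathsf{let}\ \bar x\leftarrow M\ \mathsf{in}\ N=M;\langle\bar x\rangle.N,\\
V(\bar W)=[\bar W].?V,\qquad\lambda\bar x.M=\ !(\langle\bar x\rangle.M).
\end{gathered}$$

Pushes on distinct locations commute, as in [1]:

$$[V]a.[W]b=[V]a.[W]b.a\langle x\rangle.[x]a=[V]a.a\langle x\rangle.[W]b.[x]a=[W]b.[V]a .$$

Hence $[\bar V\cdot\bar W]=[\bar V].[\bar W]$. With the usual freshness conditions, Core proves

$$\begin{array}{ll}
(\mathrm L1)&\mathsf{let}\ \bar x\leftarrow\mathsf{ret}\,\bar V\ \mathsf{in}\ N=\{\bar V/\bar x\}N,\qquad \mathsf{let}\ \bar x\leftarrow M\ \mathsf{in}\ \mathsf{ret}\,\bar x=M,\\
(\mathrm L2)&\mathsf{let}\ \bar y\leftarrow(\mathsf{let}\ \bar x\leftarrow M\ \mathsf{in}\ N)\ \mathsf{in}\ P=\mathsf{let}\ \bar x\leftarrow M\ \mathsf{in}\ \mathsf{let}\ \bar y\leftarrow N\ \mathsf{in}\ P,\\
(\mathrm L3)&(\lambda\bar x.M)(\bar V)=\{\bar V/\bar x\}M,\qquad\lambda\bar x.V(\bar x)=V,\\
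(\mathrm L4)&[\bar V\cdot\bar W].?F.M=\mathsf{let}\ \bar y\leftarrow F(\bar W)\ \mathsf{in}\ [\bar V\cdot\bar y].M .
\end{array}$$

Here (L1) and (L3) use $(\beta)$, (id), $(\phi)$ and $(\tau)$. Law (L2) is associativity of sequencing, and (L4) is (frame).

With Choice, $\mathsf{let}$ distributes over $\oplus$ in both arguments. In the first argument this is the definition of sequencing. In the second, use the last Choice law and

$$\langle\bar x\rangle.N\oplus\langle\bar x\rangle.N'=\langle\bar x\rangle.[\bar x].\bigl(\langle\bar x\rangle.N\oplus\langle\bar x\rangle.N'\bigr)=\langle\bar x\rangle.(N\oplus N').$$

With $(!)$, a let whose variables are unused can be deleted. With $(\iota)$, adjacent independent lets can be swapped, because

$$\mathsf{let}\ \bar y\leftarrow P\ \mathsf{in}\ \mathsf{let}\ \bar x\leftarrow S\ \mathsf{in}\ \mathsf{ret}\,\bar y\cdot\bar x\;=\;P;S\;=\;\mathsf{let}\ \bar x\leftarrow S\ \mathsf{in}\ \mathsf{let}\ \bar y\leftarrow P\ \mathsf{in}\ \mathsf{ret}\,\bar y\cdot\bar x .$$

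The first equality uses (id) and (frame). The second uses $(\iota)$ and (id).

A *normal value* $U$ is a variable of base type or has the form $\lambda\bar x.N$ with $N$ normal. The *normal computations* are

$$N::=\mathsf{ret}\,\bar U\ \mid\ \mathsf{let}\ \bar y\leftarrow f(\bar U)\ \mathsf{in}\ N\ \mid\ N\oplus N\qquad(f\text{ a variable}).$$

**Lemma 4.** In Core + Choice, every value and every input-free computation equals a normal one.

*Proof.* Define sets $R_\tau$ of values and $C_t$ of input-free computations by induction on types, extending $R$ componentwise to memories.

* $R_\alpha$ consists of the variables of type $\alpha$.
* $V\in R_{s\Rightarrow t}$ if $V(\bar W)\in C_t$ for all $\bar W\in R_s$.
* $C_t$ is the least set that contains $\mathsf{ret}\,\bar W$ for $\bar W\in R_t$ and is closed under provable equality, under $\oplus$, and under prefixing by $\mathsf{let}\ \bar y\leftarrow f(\bar U)$ with $f$ a variable and $\bar U$ normal.

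These sets are invariant under type-preserving permutations of variables.

(a) *Variables lie in $R$, and members of $R$ and $C$ equal normal terms.* Induct on types. The claim for $C_t$ follows from that for $R_t$ by induction on the generation of $C_t$. If $f:s\Rightarrow t$ is a variable and $\bar W\in R_s$, then $f(\bar W)=\mathsf{let}\ \bar y\leftarrow f(\bar U)\ \mathsf{in}\ \mathsf{ret}\,\bar y$ with $\bar U$ normal, and this lies in $C_t$. If $V\in R_{s\Rightarrow t}$, then $V=\lambda\bar x.V(\bar x)$ with $V(\bar x)\in C_t$.

(b) *If $M\in C_s$ and $\{\bar W/\bar x\}N\in C_t$ for all $\bar W\in R_s$, then $\mathsf{let}\ \bar x\leftarrow M\ \mathsf{in}\ N\in C_t$.* Induct on the generation of $M\in C_s$. Use (L1) for $\mathsf{ret}$, distributivity for $\oplus$, and (L2) for a prefix, after renaming its variables.

(c) *Let $\theta$ substitute members of $R$ for variables. Then $\theta V\in R_\tau$ for $V:\tau$, and $[\bar W].\theta M\in C_t$ for $M:s\Rightarrow t$ and $\bar W\in R_s$.* Induct on the term. Variables and $\star$ are immediate, and a thunk uses $(\phi)$. A push extends $\bar W$, and a pop extends $\theta$ by $(\beta)$. A force uses (L4) and (b). A choice uses the last Choice law.

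Now take $\theta$ to be the identity and apply (a). ∎

We also need a standard fact about midpoint algebras.

**Lemma 5.** Two $\oplus$-trees inducing the same distribution on their leaf terms are equal in Choice.

*Proof.* By idempotence, expand both to full trees of the same depth $n$. Their leaves then differ by a permutation. We show by induction that every permutation of leaves is provable. For $n=1$ use commutativity. For $n\ge2$, each half can be permuted freely, and the third law swaps the two middle quarters. Conjugating a transposition between the first two quarters by this swap gives a transposition between the halves. These permutations generate the symmetric group. ∎

### Shapes

*Names* are natural numbers. We write a binder $\bar x$ as one name $n$, whose variables are $n.1,n.2,\dots$. *Shapes* $u$ and *bodies* $P$ are given by

$$u::=n.i\mid\lambda n.\mu,\qquad P::=\mathsf{ret}\,\bar u\mid\mathsf{let}\ n\leftarrow n'.i(\bar u)\ \mathsf{in}\ P,$$

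where $\mu$ is a finitely supported dyadic probability distribution on bodies. There are two versions.

* *Ordered shapes* are taken up to renaming of bound names.
* *Markov shapes* are also taken up to swapping adjacent independent lets. They must be *pruned*: each let-bound name occurs free in the rest of its body.

The identifications apply at every depth, so $\mu$ is a distribution on equivalence classes.

Let $\Gamma$ assign memory types to finitely many names. A shape *has type $\tau$ in $\Gamma$* if writing its distributions as $\oplus$-trees gives a normal value of type $\tau$. The types of its bound variables are determined by $\Gamma$ and $\tau$. By Lemma 5 and the swap law, this value is unique up to provable equality. The theory is Core + Choice for ordered shapes and $E$ for Markov shapes.

**Lemma 6.** In Core + Choice, every value equals an ordered shape, and every input-free computation equals a distribution of ordered bodies. The same holds in $E$ for Markov shapes.

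*Proof.* Induct on the normal form, treating inner values first. Move $\oplus$ outward through lets. In the Markov case, also delete unused lets, from last to first. ∎

## 5. Reading a shape from its behaviour

The difficulty in the stateless case is to discover where a let is bound. Compare

$$\mathsf{let}\ y\leftarrow f()\ \mathsf{in}\ \mathsf{ret}\,\lambda().\mathsf{ret}\,y\qquad\text{and}\qquad\mathsf{ret}\,\lambda().\,\mathsf{let}\ y\leftarrow f()\ \mathsf{in}\ \mathsf{ret}\,y .$$

We make $f$ tag each result with a random name, and we run the returned thunk repeatedly. Names bound outside the thunk recur, and names bound inside do not. The same repetitions reveal the probabilities inside the thunk.

The construction follows normalisation by evaluation [19, 8]. Random values serve as fresh names in [20]. Recovering a box from several copies of its contents is an idea from injectivity proofs for linear logic [21].

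### 5.1 The reader

Fix $K\ge1$. We use first-order *operation variables*, one for each arity needed:

$$\mathsf{open}:1\Rightarrow q^{1+j},\quad\mathsf{call}:q^{1+j}\Rightarrow q^k,\quad\mathsf{pack}:q^{1+k}\Rightarrow q,\quad\mathsf{close}:q^{1+K}\Rightarrow q .$$

For $c:q$ and $V:\tau^q$, define a value $\mathsf{up}_\tau(c):\tau^q$ and a computation $\mathsf{down}_\tau(V):1\Rightarrow q$. On memories they act componentwise, in order.

$$\begin{aligned}
\mathsf{up}_\alpha(c)&=c,\qquad\qquad\mathsf{down}_\alpha(V)=\mathsf{ret}\,V,\\
\mathsf{up}_{s\Rightarrow t}(c)&=\lambda\bar x.\ \mathsf{let}\ \bar b\leftarrow\mathsf{down}_s(\bar x)\ \mathsf{in}\ \mathsf{let}\ \bar c\leftarrow\mathsf{call}(c,\bar b)\ \mathsf{in}\ \mathsf{ret}\ \mathsf{up}_t(\bar c),\\
\mathsf{down}_{s\Rightarrow t}(V)&=\mathsf{let}\ (e,\bar c)\leftarrow\mathsf{open}()\ \mathsf{in}\ \mathsf{let}\ r_1\leftarrow B\ \mathsf{in}\cdots\mathsf{let}\ r_K\leftarrow B\ \mathsf{in}\ \mathsf{close}(e,\bar r),\\
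\text{where }B&=\mathsf{let}\ \bar y\leftarrow V(\mathsf{up}_s(\bar c))\ \mathsf{in}\ \mathsf{let}\ \bar b\leftarrow\mathsf{down}_t(\bar y)\ \mathsf{in}\ \mathsf{pack}(e,\bar b).
\end{aligned}$$

Each execution of $B$ is a *round*.

For now, interpret $q$ as a countable set containing all names, shapes, bodies and finite data built from them. Section 6 makes it finite. The operations defined below return an arbitrary default wherever their description does not apply.

Fix $m,d\ge1$ and assume $K\ge2^{d+2}$. The *size* of a shape is the number of nodes in its syntax tree, counting each body in a support once. Its *depth* is the nesting depth of $\lambda$. A shape $u$ typed in $\Gamma$ is *small* if $|\Gamma|+\mathrm{size}(u)\le m$ and all its probabilities are multiples of $2^{-d}$. Put

$$\delta=4K^2m^2\,2^{-K}+2m\exp(-K/2^{2d+1}),\qquad\varepsilon_0=0,\qquad\varepsilon_h=\delta+Km\,\varepsilon_{h-1}.$$

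Then $\varepsilon_h\le h(Km)^h\delta$. Therefore

$$\varepsilon_h\to0\quad\text{as }K\to\infty,\text{ for fixed }h,m,d.\tag{2}$$

### 5.2 Implementation with coin flips only

In this subsection all shapes are Markov shapes.

A *heap* $G$ is a finite map from names to calls $n.i(\bar u)$. A name *depends on* the free names of its call, and we require this relation to be acyclic. For an expression $X$, let $G|X$ be the restriction of $G$ to the names reachable in zero or more steps from the free names of $X$. The *code* of $u$ is

$$\ulcorner u\urcorner_G=(u,\ G|u).$$

For a heap $L$, let $\mathsf{let}\ L\ \mathsf{in}\ \mathsf{ret}\,\bar u$ list the entries of $L$ in dependency order. Any two such orders differ by swaps of adjacent independent entries, so the choice does not matter.

To *draw* a name is to choose it uniformly below $2^K$. The operations are as follows.

* $\mathsf{open}()$ draws $n$. It returns $e=n$ and the codes $c_i=(n.i,\varnothing)$.
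* $\mathsf{call}\bigl((x,J_0),(u_1,J_1),\dots,(u_j,J_j)\bigr)$ draws $n$. It returns the codes $(n.i,J)$, where $J=J_0\cup\dots\cup J_j\cup\{n\mapsto x(\bar u)\}$.
* $\mathsf{pack}\bigl(e,(u_1,J_1),\dots,(u_k,J_k)\bigr)$ returns $(\bar u,\ J_1\cup\dots\cup J_k)$.
* $\mathsf{close}\bigl(n,(\bar u_1,J_1),\dots,(\bar u_K,J_K)\bigr)$ collects in $O$ the entries whose name is defined in at least two of the $J_k$. It forms the bodies
$$\hat P_k=\mathsf{let}\ (J_k\setminus O)\ \mathsf{in}\ \mathsf{ret}\,\bar u_k .$$
It rounds their empirical frequencies to the nearest multiples of $2^{-d}$, obtaining $\hat\mu$, and returns $(\lambda n.\hat\mu,\ O)$.

A *world* is a pair $(\Gamma,G)$ in which every name defined in $G$, or free in a call of $G$, belongs to $\Gamma$. Its *environment* $\rho$ sends each variable $x:\tau$ of $\Gamma$ to $\mathsf{up}_\tau(\ulcorner x\urcorner_G)$. Adding a name outside $\Gamma$, with or without a heap entry, leaves the codes of existing shapes unchanged.

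**Lemma 7 (Reconstruction).** Let $(\Gamma,G)$ be a world with environment $\rho$. Let $u$ be a small Markov shape of type $\tau$ in $\Gamma$, of depth at most $h$. Then $\mathsf{down}_\tau([\![u]\!]\rho)$ returns $\ulcorner u\urcorner_G$ with probability at least $1-\varepsilon_h$.

*Proof.* Induct on $h$, for all worlds at once. At base type, $u$ is a variable and $[\![u]\!]\rho=\ulcorner u\urcorner_G$.

Let $u=\lambda n.\mu$. Since a mixture denotes the corresponding mixture of distributions, we may realise the computation by choosing independent bodies $P_1,\dots,P_K$ from $\mu$ and running $P_k$ in round $k$.

Call a draw *local* if it is made by the initial $\mathsf{open}$, or by the $\mathsf{call}$ belonging to a top-level let of some $P_k$. We consider three kinds of failure.

* **(F1)** A local draw lies in $\Gamma$ or repeats an earlier local draw.
* **(F2)** A recursive $\mathsf{down}$, applied to an argument of a top-level let or to a returned value of some $P_k$, does not return that shape's code in the current world.
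* **(F3)** For some $P$ in the support of $\mu$, its frequency among the $P_k$ differs from $\mu(P)$ by at least $2^{-d-1}$.

*One round.* Assume no failure (F1) or (F2) has occurred. We may rename the bound name of $u$ to the name $n$ drawn by $\mathsf{open}$. Each round then starts by running $P_k$ in the environment of the world $(\Gamma\cup\{n\},G)$.

Suppose the round has reached a world $(\Gamma',G')$ and the remaining body is $\mathsf{let}\ n'\leftarrow x(\bar v)\ \mathsf{in}\ P'$. The value of $x$ is $\mathsf{up}(\ulcorner x\urcorner_{G'})$. It applies $\mathsf{down}$ to each argument and obtains the codes $\ulcorner v_i\urcorner_{G'}$. Then $\mathsf{call}$ draws a name outside $\Gamma'$, to which we rename $n'$. Put $G''=G'\cup\{n'\mapsto x(\bar v)\}$. The heap built by $\mathsf{call}$ is

$$G'|x\ \cup\ \bigcup_iG'|v_i\ \cup\ \{n'\mapsto x(\bar v)\}\ =\ G''|n'.$$

So $P'$ runs in the environment of the world $(\Gamma'\cup\{n'\},G'')$.

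At the end of round $k$ the heap is therefore $G\cup L_k$, where $P_k=\mathsf{let}\ L_k\ \mathsf{in}\ \mathsf{ret}\,\bar u_k$. The round returns $(\bar u_k,J_k)$ with $J_k=(G\cup L_k)|\bar u_k$.

Because $P_k$ is pruned, each name defined in $L_k$ is free in $\bar u_k$ or in a later entry of $L_k$. By backward induction, all of $L_k$ is reachable from $\bar u_k$. No entry of $G$ mentions a name defined in $L_k$. Hence

$$J_k=L_k\ \cup\ G|P_k.\tag{3}$$

*Closing.* Assume that no failure occurs. Since (F3) does not occur, every body in the support of $\mu$ appears more than $K2^{-d-1}\ge2$ times. By (3), every entry of $G|P_k$ then lies in at least two of the heaps $J_1,\dots,J_K$.

Since (F1) does not occur, a name defined in $L_k$ is defined neither in $G$ nor in any other $L_j$. It is therefore defined in $J_k$ alone. Thus

$$O=\bigcup_kG|P_k=G|u,\qquad J_k\setminus O=L_k .$$

The second expression for $O$ uses that every body in the support occurs and that $n$ is not defined in $G$. It follows that $\hat P_k=P_k$, and rounding gives $\hat\mu=\mu$. So $\mathsf{close}$ returns $\ulcorner u\urcorner_G$.

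*Probability of failure.* Consider the run up to the first failure (F1) or (F2).

There are at most $1+Km$ local draws, and each must avoid at most $m+Km$ names. So (F1) contributes at most $4K^2m^22^{-K}$.

There are at most $Km$ recursive calls as in (F2). Each concerns a shape of depth at most $h-1$. That shape is small in its world, since each name added to $\Gamma$ corresponds to a distinct binder of $u$ outside it. By induction, the call fails with probability at most $\varepsilon_{h-1}$, conditionally on the preceding run.

By Hoeffding's inequality and a union bound over at most $m$ bodies, (F3) has probability at most $2m\exp(-2K\cdot2^{-2d-2})$.

The three contributions sum to at most $\varepsilon_h$. ∎

### 5.3 Implementation with a cell

Now use ordered shapes. The cell holds a list whose entries are bare names or bindings $n\mapsto x(\bar u)$. A *new* name is the least one not yet listed.

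* $\mathsf{open}()$ appends a new bare name $n$. It returns the resulting list $e$ and the shapes $n.i$.
* $\mathsf{call}(x,\bar u)$ appends $n\mapsto x(\bar u)$ with $n$ new. It returns the shapes $n.i$.
* $\mathsf{pack}(e,\bar u)$ finds $e$ followed by a list $L$ in the cell. It resets the cell to $e$ and returns $\mathsf{let}\ L\ \mathsf{in}\ \mathsf{ret}\,\bar u$, keeping the order of $L$.
* $\mathsf{close}(e,P_1,\dots,P_K)$, where $e$ is $G$ followed by $n$, resets the cell to $G$. It returns $\lambda n.\hat\mu$, with $\hat\mu$ the rounded empirical distribution.

These operations are deterministic.

**Lemma 8.** Suppose the cell holds a list $G$ whose names are those of $\Gamma$, and let $\rho(x)=\mathsf{up}(x)$. Let $u$ be a small ordered shape of type $\tau$ in $\Gamma$, of depth at most $h$. With probability at least $1-\varepsilon_h$, the computation $\mathsf{down}_\tau([\![u]\!]\rho)$ returns $u$ and leaves $G$ in the cell. If all distributions in $u$ are point masses, it does so with certainty.

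*Proof.* Induct on $h$. The base case is immediate. For $u=\lambda n.\mu$, rename $n$ to the name supplied by $\mathsf{open}$. Suppose all recursive calls succeed, so that each restores the cell.

In round $k$, each let of the sampled body $P_k$ reads back its arguments and appends its own binding, with its bound name renamed to the new name. The hypothesis on the cell and the environment is preserved. After the returned values have been read back, $\mathsf{pack}$ returns $P_k$ and resets the cell to $e$.

Unless (F3) occurs, $\mathsf{close}$ returns $u$ and restores $G$. The bounds for (F2) and (F3) are as in Lemma 7. For point masses, neither failure occurs. ∎

## 6. Proof of Theorem 1, parts 2 and 3

By Lemma 3, part 3 implies the equivalence in part 2. Decidability then follows. Derivations can be enumerated. So can tests with periodic input streams, and these suffice because a test reads only a finite prefix. Their outcome distributions are computable by Lemma 3.

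Suppose $E_H\nvdash M=N$. Let $\bar x$ list the free variables of both, and put

$$U=\lambda\bar x.\mathsf{ret}\ !M,\qquad U'=\lambda\bar x.\mathsf{ret}\ !N .$$

These are closed values of one type $\tau$. They are not provably equal, since $U(\bar x);\langle y\rangle.?y=M$, and likewise for $N$. It suffices to separate them.

If $H\neq\varnothing$, Lemma 6 gives shapes $u,u'$ for $U,U'$. We take Markov shapes for $H=\{\mathsf{rnd}\}$ and ordered shapes otherwise. Necessarily $u\ne u'$. Choose $m,d,h$ so that both are small and of depth at most $h$. By (2), choose $K$ with $\varepsilon_h\le\varepsilon/2$. Put

$$\mathcal R(U)=\mathsf{let}\ v\leftarrow\mathsf{ret}\,U^q\ \mathsf{in}\ \mathsf{down}_\tau(v).$$

Its only free variables are the operation variables. By the ordered version of Lemma 6, $\mathcal R(U)$ equals a finite distribution $\nu_U$ of bodies. All arguments and results of operations have type $q$, so these bodies contain no $\lambda$. Call them *straight-line programs*. Define $\nu_{U'}$ in the same way.

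**Case $H=\{\mathsf{rnd}\}$.** Use the operations of §5.2. Each is a deterministic function, possibly preceded by a $\oplus$-tree of names. By Lemma 7 in the empty world, the result is $(u,\varnothing)$ with probability at least $1-\varepsilon/2$ for $U$, and $(u',\varnothing)$ with at least that probability for $U'$.

It remains to make the base set finite. There are finitely many programs in $\nu_U$ and $\nu_{U'}$. Each makes finitely many calls, and each call has finitely many possible results. So only finitely many data occur in their runs. Let $Q$ be a finite set containing these data and all names below $2^K$. Restrict the primitives to $Q$, redefining them arbitrarily where they would leave it. The two outcome distributions are unchanged.

**Case $\mathsf{cell}\in H$.** Use §5.3, with the empty list initially in the cell. Each operation is a $\mathsf{get}$, a deterministic function and a $\mathsf{set}$. Apply Lemma 8. Restrict to a finite $Q$ as before, including the cell contents that occur.

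**Case $\mathsf{in}\in H$.** We simulate the cell of the preceding test. Identify $Q$ with $\mathbb Z/n$, where $n\ge2$. Take the input stream $c,c+1,c+2,\dots$, where $c$ is the initial cell content. The next unread symbol represents the cell.

To perform $\mathsf{get}$, read $n$ symbols and return the first. To perform $\mathsf{set}(v)$, get the current value $x$, compute $j=(v-x)\bmod n$, and read $j$ more symbols. This last step is a sequence of $n-1$ conditional reads, each choosing between two thunks and forcing the result.

**Case $H=\{\mathsf{out},\mathsf{rnd}\}$.** Under the deterministic operations of §5.3, each straight-line program has a definite result. Let $Y$ be the set of programs with result $u$. By Lemma 8,

$$\nu_U(Y)\ge1-\varepsilon/2,\qquad\nu_{U'}(Y)\le\varepsilon/2 .$$

Now implement the operations differently. An operation with $k$ results draws $k$ independent handles uniformly from a set of size $2^\ell$. It writes its own label, its arguments and these handles to the output, and returns the handles. Let $Q$ consist of the handles and labels.

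If all drawn handles are distinct, the outcome spells out the straight-line program that ran, up to renaming. For large $\ell$, a collision has probability at most $\varepsilon/2$. The outcomes that spell out a member of $Y$ therefore separate $U$ from $U'$ as required.

**Case $H=\varnothing$.** By Barrett's theorem [1, Ch. 5], closed programs modulo $E_\varnothing$ form the free cartesian closed category. By [6, 7], distinct parallel maps of that category are separated by interpreting all base types as one sufficiently large finite set $Q$. Thus $[\![U^q]\!]\ne[\![U'^q]\!]$.

To observe the difference, define test terms $\mathsf{tab}_\tau:\tau^q\Rightarrow q^{k_\tau}$ and $\mathsf{look}_\tau:q^{k_\tau}\Rightarrow\tau^q$ such that $\mathsf{tab}_\tau;\mathsf{look}_\tau$ denotes the identity. At base type both are identities, and on memories they act componentwise. At $s\Rightarrow t$:

* $\mathsf{tab}(F)$ concatenates $\mathsf{tab}_t(F(\mathsf{look}_s(\bar c)))$ over all $\bar c\in Q^{k_s}$;
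* $\mathsf{look}$ sends a table to the function that, on input $\bar x$, selects the row $\mathsf{tab}_s(\bar x)$ by a primitive and applies $\mathsf{look}_t$.

The required identity follows by induction. So $\mathsf{tab}_\tau$ is injective and separates $U$ from $U'$ with certainty.

These cases cover every $H\ne\{\mathsf{out}\}$. ∎

## 7. Proof of Theorem 1, part 1

For $H=\varnothing$ this is Barrett's theorem, so assume $H\ne\varnothing$.

*The syntax is a model.* Let $\mathcal S$ have memory types as objects. A map $s\to t$ is a memory $\bar V:t$ with free variables among $\bar x:s$, modulo $E_H$. Composition is substitution, and products are concatenation. Put $Tt=(1\Rightarrow t)$.

By (L3), maps $r\to(s\Rightarrow t)$ correspond naturally to computations of type $1\Rightarrow t$ with free variables of types $r\cdot s$, and hence to maps $r\cdot s\to Tt$. So $s\Rightarrow t$ is the exponential $(Tt)^s$. Laws (L1) and (L2) are the laws of a strong monad in Kleisli form. Section 4 also derives the choice, commutativity and affineness laws whenever $E_H$ has the corresponding axioms. So $\mathcal S$ is a model of the listed kind.

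Its Kleisli maps $s\to t$ correspond to closed programs $s\Rightarrow t$ through $N\mapsto\langle\bar x\rangle.N$ and $M\mapsto[\bar x].M$. Composition corresponds to sequencing, because

$$\mathsf{let}\ \bar y\leftarrow[\bar x].M\ \mathsf{in}\ [\bar y].M'=[\bar x].(M;M').$$

*The syntax is free.* Let $\mathcal F$ be the free model of that kind. Its universal property gives $\Phi:\mathcal F\to\mathcal S$. Section 3 gives an interpretation $I:\mathcal S\to\mathcal F$, which preserves the structure up to the canonical product isomorphisms, by its definition and (1). Both functors fix the base types, so $I\Phi\cong\mathrm{Id}$. In particular, $I$ is essentially surjective, and it is full on objects in the image of $\Phi$.

Every memory type is a product of singletons, $a(\tau)\cong b(\tau)$ for all locations, and $s\Rightarrow t$ is an exponential. By induction on types, $\Phi$ is essentially surjective. Hence $I$ is full.

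Suppose $I$ identifies two computations. The set models of §3 factor through $\mathcal F$, so the computations have the same denotation in all of them. By Lemma 3 they are $\approx_H$-equivalent, and by part 2 they are provably equal. For values of arrow type, apply this to $?V$ and use $(\tau)$. Values of base type are variables, and distinct variables have distinct interpretations in sets. Thus $I$ is faithful.

So $I$ is an equivalence of models, and it induces an equivalence of Kleisli categories. ∎

The version with a signature of constants follows by adjoining them as indeterminates on both sides.

## 8. Proof of Theorem 2

**Part 1.** Take the test constructed for $H=\{\mathsf{rnd}\}$, and enlarge its base set to $Q=\{0,1\}^k$. Its only constants are elements of $Q$ and first-order functions on $Q$. We encode them.

Let $\mathbb B=(o\cdot o\Rightarrow o)$, and put

$$\begin{gathered}
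\mathsf T=\lambda(y,z).\mathsf{ret}\,y,\qquad\mathsf F=\lambda(y,z).\mathsf{ret}\,z,\\
\mathsf{nand}(b,b')=\lambda(y,z).\ \mathsf{let}\ w\leftarrow b'(z,y)\ \mathsf{in}\ b(w,y).
\end{gathered}$$

On $\mathsf T$ and $\mathsf F$, the value $\mathsf{nand}(b,b')$ provably has the NAND truth table. So every Boolean function is computed by a value expression.

Let $W=(1\Rightarrow\mathbb B^k)$. Encode $c\in Q$ as the thunk $\underline c$ that returns its bits. For a primitive $g$, let $\underline g$ force its arguments, apply Boolean circuits for $g$, and return the results as thunks. Then Core proves

$$\underline g(\underline{c_1},\dots,\underline{c_j})=\mathsf{ret}\ \underline{g(c_1,\dots,c_j)},\tag{4}$$

where tuples are encoded componentwise.

Regard the constants of the test as free variables. By Lemma 6, the test applied to $M$ provably equals a distribution of straight-line programs in them, and likewise for $N$. Provable equality is preserved by substituting $W$ for $q$ and the encodings for the constants. By (4), each straight-line program then equals $\mathsf{ret}\,\underline c$, where $c$ is its result.

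Finally, force $\underline c$, compute the Boolean $b$ that says whether $c=(u,\varnothing)$, and run $b(y,z)$. Lemma 5 gives the two required equations.

**Part 2.** The condition is necessary, since $E$ is sound for $D$ and so proves no equation $y\oplus_pz=y\oplus_{p'}z$ with $p\ne p'$.

Conversely, the equations valid in $\mathcal K$ under all interpretations form a congruence that contains $E$ and is closed under substitution of types for base types. If this congruence contains an equation outside $E$, then part 1 with $\varepsilon=1/3$ shows that it contains $y\oplus_pz=y\oplus_{p'}z$ with $p\ne p'$. ∎

## 9. Sharpness and scope

**No fixed finite base set suffices, even with randomness.** Fix $k\ge1$, take variables $x_0,\dots,x_k:\alpha$, and choose $j$ with $2^j\ge(k+1)!$. Let $M_+$ return each even permutation of $(x_0,\dots,x_k)$ with probability $2^{-j}$, and $(x_0,\dots,x_0)$ otherwise. Define $M_-$ using odd permutations.

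If $|Q|\le k$, two variables have the same value in every environment. Transposing them matches even with odd permutations, so $M_+$ and $M_-$ have the same denotation. They differ when $|Q|=k+1$.

**The exception $H=\{\mathsf{out}\}$ is real.** With output alone, $(!)$ fails, so Barrett's theory is unsound. But an input-free computation returns the same values each time it runs. Hence

$$S;S\ \approx_{\{\mathsf{out}\}}\ S;S;\langle\bar y\rangle.\langle\bar x\rangle.[\bar x].[\bar x].$$

This equation fails in $D$ for $S=f()$, so Core is incomplete. We do not axiomatise this case.

We also do not treat nondeterministic streams, or the extra equations that arise when the compared programs themselves contain $\mathsf{get}$, $\mathsf{set}$, $\mathsf{read}$ or $\mathsf{write}$ on hidden locations with their fixed meanings.

## References

1. C. Barrett. *On the Simply-Typed Functional Machine Calculus: Categorical Semantics and Strong Normalisation.* PhD thesis, University of Bath; arXiv, 2023.
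2. C. Barrett, W. Heijltjes, G. McCusker. The Functional Machine Calculus II: Semantics. CSL 2023. arXiv:2211.13140.
3. W. Heijltjes. The Functional Machine Calculus III: Control. MFPS 2025. arXiv:2510.07851.
4. W. Heijltjes. Quantitative types for the Functional Machine Calculus. 2025. arXiv:2505.09960.
5. W. Heijltjes, G. Majury. Simple types for probabilistic termination. CSL 2025.
6. S. Soloviev. The category of finite sets and cartesian closed categories. *J. Soviet Math.* 22, 1983.
7. R. Statman. Completeness, invariance and λ-definability. *J. Symbolic Logic* 47, 1982.
8. A. Filinski. Normalization by evaluation for the computational lambda-calculus. TLCA 2001.
9. T. Fritz, W. Liang. Free gs-monoidal categories and free Markov categories. arXiv:2204.02284.
10. R. Piedeleu, M. Torres-Ruiz, A. Silva, F. Zanasi. A complete axiomatisation of equivalence for discrete probabilistic programming. ESOP 2025. arXiv:2408.14701.
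11. F. Bonchi, C. J. Cioffo. Completeness for probabilistic Boolean tapes. 2026. arXiv:2606.19017.
12. T. Ehrhard, M. Pagani, C. Tasson. Full abstraction for probabilistic PCF. *J. ACM* 65, 2018.
13. R. Crubillé, U. Dal Lago. On probabilistic applicative bisimulation and call-by-value λ-calculi. ESOP 2014.
14. T. Leventis. Probabilistic Böhm trees and probabilistic separation. LICS 2018.
15. E. Moggi. Computational lambda-calculus and monads. LICS 1989.
16. P. B. Levy, J. Power, H. Thielecke. Modelling environments in call-by-value programming languages. *Inform. and Comput.* 185, 2003.
17. T. Fritz. A synthetic approach to Markov kernels, conditional independence and theorems on sufficient statistics. *Adv. Math.* 370, 2020.
18. C. Heunen, O. Kammar, S. Staton, H. Yang. A convenient category for higher-order probability theory. LICS 2017.
19. U. Berger, H. Schwichtenberg. An inverse of the evaluation functional for typed λ-calculus. LICS 1991.
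20. M. Sabok, S. Staton, D. Stein, M. Wolman. Probabilistic programming semantics for name generation. POPL 2021.
21. D. de Carvalho. The relational model is injective for multiplicative exponential linear logic. CSL 2016.
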